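\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A Short Proof of Blow-Up for Mixed Dyadic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the blow-up theorem of Jeong and Li for the mixed
Katz--Pavlovi\'c--Obukhov model with weak dissipation. It rests on one
algebraic identity and one integration by parts. It also reaches the endpoint
space $H^{1/3}$, for a range of the Obukhov coefficient that depends on
neither the Sobolev exponent nor the dissipation.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the dyadic model
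\begin{equation}\label{eq:model}
\frac{da_j}{dt}
=\big(2^{j}a_{j-1}^2-2^{j+1}a_ja_{j+1}\big)
+\beta\big(2^{j}a_{j-1}a_j-2^{j+1}a_{j+1}^2\big)-\nu2^{2\gamma j}a_j,
\end{equation}
where $j\ge0$, $a_{-1}\equiv0$ and $\beta,\nu\ge0$. The first bracket is the
Katz--Pavlovi\'c (KP) nonlinearity and the second is that of Obukhov. The
system models the Euler equations when $\nu=0$ and the Navier--Stokes
equations when $\nu>0$; see \cite{CDF} for a survey.

A \emph{solution} is any sequence of real functions $a_j\in C^1([0,\infty))$
satisfying \eqref{eq:model}.\footnote{Every datum in $\ell^2$ has a solution.
Indeed, $\sum a_j^2$ is nonincreasing for the system truncated by
$a_{N+1}\equiv0$. So for each $j$, both $a_j$ and $a_j'$ are bounded uniformly
in $N$ and $t$, and the Arzel\`a--Ascoli theorem gives a subsequence converging
to a solution.} We assume neither uniqueness nor an energy inequality.
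Regularity is measured by the $H^s$-norms
\[
\|a(t)\|_s^2:=\sum_{j=0}^\infty2^{2sj}a_j^2(t).
\]

For $\beta=\nu=0$, blow-up was proved in \cite{FP,KP,W,KZ,BFM}. For $\beta=0$
and $\nu>0$, Cheskidov \cite{C} obtained it for all $\gamma<1/3$. These works
use the fact that a nonnegative mode of the KP model stays nonnegative, which
is false for $\beta>0$. Kiselev and Zlato\v s \cite{KZ} showed that the
inviscid Obukhov model is globally regular in $H^s$ for $s>1$, and asked
whether the mixed model can blow up. Jeong and Li answered this for small
$\beta$.

\begin{thm*}[\cite{JL}]
Let $\nu=1$, $s>1/3$ and $\gamma<1/3$. There is $\beta_{s,\gamma}>0$ with the
following property. If $0\le\beta<\beta_{s,\gamma}$, then for a class of
initial data, which includes finitely supported ones, no solution of
\eqref{eq:model} has $\|a(t)\|_s^2$ locally integrable on $[0,\infty)$.
\end{thm*}

Their proof, the simplest we know of, is by contradiction. They differentiate
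the series $\sum2^jw^{-j}a_j$, estimate the five resulting series, absorb the
dissipation by means of a small parameter, and arrive at a Riccati inequality.
The weight $w$ must then satisfy three constraints, which force
$\beta_{s,\gamma}\to0$ as $s$ or $\gamma$ tends to $1/3$. A linear functional
and a Riccati inequality are also the tools in Zhang's recent blow-up theorem
for the KP model with super-exponential shells \cite{Z}.

We work with one equation at a time. The $j$th nonlinearity, suitably scaled,
is at least $Q_j-Q_{j+1}$, where $Q_j$ is a positive definite quadratic form in
$a_{j-1}$ and $a_j$. After averaging in time, this says that the size of $Q_j$
drops by at most a summable amount from each shell to the next. If it starts
large it cannot tend to zero, whereas $\sum Q_j$ is comparable to
$\|a\|_{1/3}^2$. The proof is therefore direct. It has no Lyapunov functional,
no differentiation of a series, no comparison with an ODE, and no parameter to
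choose.

Several ingredients are borrowed. From \cite{JL} we keep the idea of not
multiplying the $j$th equation by $a_j$, so that the square $a_{j-1}^2$ supplies
a sign without any positivity of the solution. Integrating against a cut-off in
time is the test function method of Mitidieri and Pohozaev \cite{MP}. Splitting
a nonlinearity into a flux difference and a square is familiar from entropy
stable difference schemes \cite{T}, and the Kolmogorov scaling used below is
standard for this model \cite{DG}. The KP equations are also read as a
recursion in $j$ in \cite{Z}, there to prove regularity.

\section{Results and Conjectures}

Throughout, we assume $0\le\beta\le2^{1/3}$ and write
\[
\kappa:=2^{-1/3}\beta\in[0,1],\qquad b_j:=2^{(j+1)/3}a_j,\qquad
Q_j:=b_{j-1}^2+\kappa b_{j-1}b_j+\frac{1+\kappa}{2}b_j^2 .
\]
All that we need from the equations is the following.

\begin{lem}\label{lem:flux}
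For every solution and every $j\ge0$,
\begin{gather}
2^{-j/3}\big(a_j'+\nu2^{2\gamma j}a_j\big)
=Q_j-Q_{j+1}+\frac{1-\kappa}{2}(b_j-b_{j+1})^2,\label{eq:flux}\\
\tfrac12b_j^2\le Q_j\le\tfrac32\big(b_{j-1}^2+b_j^2\big).\label{eq:Q}
\end{gather}
\end{lem}

\begin{proof}
Both sides of \eqref{eq:flux} equal
$b_{j-1}^2-b_jb_{j+1}+\kappa(b_{j-1}b_j-b_{j+1}^2)$, the left by
\eqref{eq:model} and the right by expanding. For \eqref{eq:Q}, use
$|b_{j-1}b_j|\le\frac12(b_{j-1}^2+b_j^2)$.
\end{proof}

The loss at the $j$th shell will turn out to be at most
\[
\ep_j:=2^{1-2j/3}\big(2+\nu2^{2\gamma j}\big).
\]
The only role of the assumption $\gamma<1/3$ is to make $\sum\ep_j$ finite.

\begin{thm}[Blow-up at the endpoint]\label{thm:main}
Let $\nu\ge0$, $\gamma<1/3$ and $0\le\beta\le2^{1/3}$. Suppose that for some
$k\ge0$ the initial data satisfy
\begin{equation}\label{eq:data}
a_k(0)>2^{k/3}\Big(\sum_{j\ge k}\ep_j\Big)^2
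\qquad\text{and}\qquad a_j(0)\ge0\quad\text{for all }j>k.
\end{equation}
Then every solution of \eqref{eq:model} with these data has
$\int_0^1\|a(t)\|_{s}^2\,dt=\infty$ for all $s\ge1/3$.
\end{thm}

\begin{rem}
The case $\nu=1$ contains the theorem of Jeong and Li, with
$\beta_{s,\gamma}=2^{1/3}$ for all $s$ and $\gamma$. For example, one may take
$a(0)=(A,0,0,\dots)$ with
\[
\sqrt A>\frac{4}{1-2^{-2/3}}+\frac{2}{1-2^{2\gamma-2/3}}.
\]
\end{rem}

\begin{rem}
With $w=2^{2-2\sigma}$, the argument of \cite{JL} requires
$\beta<(2^\sigma-2^{1-2\sigma})/(1+2^{1-3\sigma})$. It also requires $w>1$, that
is $\sigma<1$, and so $\beta<6/5<2^{1/3}$. Theorem \ref{thm:main} thus covers
every $\beta$ which that argument reaches.\footnote{The inviscid corollary in
\cite{JL} is stated with $\sigma=s$ and without the restriction $s<1$. We make
no claim for $\beta>2^{1/3}$.}
\end{rem}

We record two consequences, neither of which is needed for Theorem
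\ref{thm:main}. The first is its scale-invariant form. The second extends to
our range of $\beta$ the criterion of \cite{JL} for data that may change sign.

\begin{cor}[One large mode]\label{cor:scale}
Let $\nu\ge0$, $0\le\gamma<1/3$, $0\le\beta\le2^{1/3}$, and put
$C_\gamma:=36(1-2^{2\gamma-2/3})^{-2}$. If
$a_k(0)>C_\gamma\nu2^{(2\gamma-1)k}$ and $a_j(0)\ge0$ for all $j>k$, then every
solution satisfies
\[
\int_0^T\|a(t)\|_{1/3}^2\,dt=\infty,\qquad T:=\frac{C_\gamma}{2^ka_k(0)}.
\]
In particular, when $\nu=0$, all nonzero nonnegative data blow up.
\end{cor}

\begin{cor}[Data of either sign]\label{cor:sign}
Let $\nu=1$, $0\le\gamma<1/3$, $0\le\beta\le2^{1/3}$ and $s>1/3$. Let
$-4/3<\theta<-4\gamma$ and $\theta\le2(s-1)$. There is $C=C(\gamma,\theta)$ such
that $\int_0^1\|a(t)\|_s^2\,dt=\infty$ for every solution with $a(0)\in H^s$ and
$\sum_j2^{(\theta+1)j}a_j(0)>C$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
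Put
\[
q_j:=\Big(\int_0^1(1-t)^2Q_j(t)\,dt\Big)^{1/2},
\]
which is finite because $Q_j$ is continuous. By \eqref{eq:Q} we have
$|a_j|\le2^{1-j/3}Q_j^{1/2}$, so the Cauchy--Schwarz inequality gives
$\int_0^1(1-t)|a_j|\,dt\le2^{1-j/3}q_j$. Now drop the square in \eqref{eq:flux},
multiply by $(1-t)^2$ and integrate by parts:
\begin{align}
q_j^2-q_{j+1}^2
&\le2^{-j/3}\Big(-a_j(0)+\big(2+\nu2^{2\gamma j}\big)\int_0^1(1-t)|a_j|\,dt\Big)
\notag\\
&\le-2^{-j/3}a_j(0)+\ep_jq_j.\label{eq:step}
\end{align}
For $j=k$, since $\ep_kq_k-q_k^2\le\ep_k^2$, this yields
\[
\big(2^{-k/3}a_k(0)\big)^{1/2}\le q_{k+1}+\ep_k.
\]
For $j>k$, since $a_j(0)\ge0$, it yields
$q_j^2-q_{j+1}^2\le\ep_j(q_j+q_{j+1})$, and hence
\[
q_j\le q_{j+1}+\ep_j.
\]
Chaining these inequalities, we find for every $n>k$ that
\[
q_n\ge\big(2^{-k/3}a_k(0)\big)^{1/2}-\sum_{j\ge k}\ep_j .
\]
The right side is a positive constant by \eqref{eq:data}. Finally,
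\eqref{eq:Q} gives $\sum Q_n\le3\sum b_n^2\le5\|a\|_s^2$ for $s\ge1/3$, so
\[
5\int_0^1\|a(t)\|_s^2\,dt\ge\sum_{n}q_n^2=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scale}]
The sequence $\tilde a(t):=Ta(Tt)$ solves \eqref{eq:model} with $\nu T$ in place
of $\nu$, and $\nu T2^{2\gamma k}<1$ by hypothesis. The corresponding losses
satisfy $\ep_j<6\cdot2^{-2k/3}2^{(2\gamma-2/3)(j-k)}$ for $j\ge k$. Therefore
$2^{k/3}(\sum_{j\ge k}\ep_j)^2<C_\gamma2^{-k}=\tilde a_k(0)$, and Theorem
\ref{thm:main} applies to $\tilde a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
Inequality \eqref{eq:step} holds for arbitrary data. Let
$\omega:=2^{\theta+4/3}>1$, and suppose that $\int_0^1\|a\|_s^2\,dt<\infty$.
Since $\omega2^{2/3}\le2^{2s}$, we get $\sum\omega^jq_j^2<\infty$ from
\eqref{eq:Q}. Multiplying \eqref{eq:step} by $\omega^j$ and summing gives
\[
\sum_j2^{(\theta+1)j}a_j(0)
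\le\sum_j\omega^j\big(\ep_jq_j-(1-\omega^{-1})q_j^2\big)
\le\frac{\sum_j\omega^j\ep_j^2}{4(1-\omega^{-1})}=:C.
\]
The first series converges absolutely because $\theta+1<s$, and $C$ is finite
because $\omega^j\ep_j^2\le36\cdot2^{(\theta+4\gamma)j}$.
\end{proof}

We end with two questions suggested by the square in \eqref{eq:flux}. When
$\beta=2^{1/3}$ its coefficient vanishes, so the computation leading to
\eqref{eq:step} also gives $q_{j+1}^2\le q_j^2+\ep_jq_j+2^{-j/3}|a_j(0)|$, and thus
\[
q_{j+1}\le q_j+\ep_j+2^{-j/6}|a_j(0)|^{1/2}.
\]
For $\gamma<1/3$ and $a(0)\in\ell^2$, the sequence $q_j$ is then bounded. As
$\int_0^{1/2}b_j^2\,dt\le8q_j^2$, it follows that $\|a(t)\|_s^2$ is integrable on
$[0,1/2]$ for every $s<1/3$, and by rescaling time, on every bounded interval.
So the exponent $1/3$ in Theorem \ref{thm:main} is sharp at $\beta=2^{1/3}$. We
conjecture that the same integrability holds for $0\le\beta<2^{1/3}$ and
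nonnegative data in $\ell^2$. For $\beta=\nu=0$ this is a time-averaged form of a
conjecture in \cite{JL}.

When $\beta>2^{1/3}$ the square has the wrong sign, and our proof does not
apply. Cheskidov, Dai and Palasek \cite{CDP} have announced blow-up, by a
different mechanism, for a viscous mixed model with $\beta=10^5$ and another
shell ratio. It is natural to ask whether \eqref{eq:model} with $\gamma<1/3$
admits blow-up from finitely supported data for every $\beta>0$.

\end{document}
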